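\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Meromorphic section functions and a characterization of ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a bounded measurable set in $\R^n$ whose parallel section function continues meromorphically to the complex plane, for a set of directions of positive measure, is an ellipsoid, and that $n$ is odd. This extends to transcendental sections the theorem of Koldobsky, Merkurjev and Yaskin on polynomially integrable bodies. We also obtain the corresponding result in even dimension, a version for Radon transforms of hyperfunctions and an application to stationary phase series.
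\end{abstract}

\maketitle

\section{Introduction}

The study of bodies with a simple volume function goes back to Newton, who showed that the area cut off from a smooth oval by a line is never an algebraic function of the line. In odd dimension, on the contrary, the volume of a cap of a ball is a polynomial in its height. Arnold \cite[Problems 1987-14 and 1990-27]{Ar} asked whether the ellipsoids of odd dimension are the only smooth convex bodies with an algebraic volume function, and Vassiliev \cite{Va} proved that there are no such bodies in even dimension. For this circle of ideas we refer to the survey \cite{ABKVY} and to the recent preprint \cite{Sh}.

The \emph{parallel section function} of a bounded measurable set $\Omega\subset\R^n$ is
\[ A_\Omega(\xi,t)=\vol_{n-1}\{x\in\Omega:\ x\cdot\xi=t\},\qquad \xi\in S^{n-1}. \]
It is considered on the smallest open interval $I_\xi$ outside which it vanishes almost everywhere. Koldobsky, Merkurjev and Yaskin \cite{KMY} proved that a $C^\infty$ convex body for which $A_\Omega$ is a polynomial in $t$ is an ellipsoid of odd dimension. Agranovsky removed the convexity assumption \cite{Ag1}. He also treated algebraic volume functions without real singularities, in particular rational functions without real poles \cite{Ag2}, and radicals of polynomials \cite{Ag4}. In even dimension, Agranovsky, Koldobsky, Ryabogin and Yaskin \cite{AKRY} characterized the ellipsoids as the $C^\infty$ convex bodies for which the Hilbert transform of $A_\Omega(\xi,\cdot)$ is a polynomial on $I_\xi$.

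Boman \cite{B1,B2} found another approach to the theorem of \cite{KMY}. He showed that the Radon transform of a non-zero distribution with compact support can be supported on the tangent hyperplanes of a convex body only if the body is an ellipsoid. Very recently, H\"agg \cite{Ha} has given a related ellipse criterion for functions in the plane whose Radon transform vanishes on the lines that meet a given set.

The known characterizations by section functions start from an algebraic equation, or from another finiteness condition (see \cite{YZ}), imposed in every direction. They leave open whether such a condition is needed. For instance, in \cite{Ag2} the volume function is first continued to an entire function of $t$, and the algebraic equation is then used again to see that it is a polynomial. We have not seen the transcendental question stated in print, but, as far as we know, it was undecided even for a smooth convex body all of whose section functions are entire.

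Our purpose is to settle this question. We prove that, \emph{if $A_\Omega(\xi,\cdot)$ coincides on $I_\xi$ with a function meromorphic in $\C$ for every $\xi$ in a set of positive measure, then $n$ is odd and $\Omega$ is an ellipsoid up to a null set}. The same hypothesis on the Hilbert transform characterizes the ellipsoids of even dimension. We assume neither convexity nor regularity of $\Omega$, no growth condition in $t$, and no uniformity in $\xi$. The continuation is required to be single-valued, so our results do not contain those on multivalued algebraic functions.

A polynomial is annihilated by one derivative of fixed order. In our setting we let the order tend to infinity, and we estimate Hankel type determinants built from these derivatives. The use of such determinants to transfer information between parallel slices is classical in several complex variables (see, for example, \cite{SC}). The duality argument of Section~\ref{SecJensen} is the one that produces Jensen measures \cite{Ga}, and the idea of recovering the support function from a recurrence for the moments is Boman's \cite{B1,B2}.

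In Section~\ref{SecPrel} we fix the setting and recall some facts from pluripotential theory. In Section~\ref{SecJensen} we work with the directions of a plane and prove an inequality that involves only the endpoints of $I_\xi$ (Proposition~\ref{PropJensen}); this is the main tool. We use it in Section~\ref{SecHyper} to extend Boman's theorem to hyperfunctions whose Radon transform is meromorphic, instead of zero, between the tangent hyperplanes. Section~\ref{SecSets} contains the main result, Theorem~\ref{TheoMain}. We deduce from it that the stationary phase series of an analytic convex body with positive curvature diverges in almost every direction, unless the body is an ellipsoid of odd dimension.

\section{Preliminaries}\label{SecPrel}

In the whole paper $n\ge2$, $B$ is the closed unit ball of $\R^n$, and $x\cdot\zeta=\sum x_j\zeta_j$. A \emph{convex body} is a compact convex set $K$ with interior points, and an \emph{ellipsoid} is a convex body which is an affine image of $B$. We put
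\[ a(\xi)=\min_{x\in K}x\cdot\xi,\qquad b(\xi)=\max_{x\in K}x\cdot\xi,\qquad I_\xi=\,]a(\xi),b(\xi)[\,,\qquad \xi\in\R^n. \]
The functions $a$ and $b$ are continuous and positively homogeneous, $a(-\xi)=-b(\xi)$, and $a(\xi)<b(\xi)$ for $\xi\ne0$. In particular, $a+b$ is odd and $ab$ is even. A \emph{cone} is a Borel subset of $\R^n\setminus\{0\}$ which is invariant under multiplication by non-zero real numbers. For a subspace $W\subset\R^n$ we write $W_\C=W+iW$, and a \emph{plane} is a subspace of dimension two.

A \emph{hyperfunction with support in $K$} is a linear form $f$ on the entire functions such that $|\langle f,\phi\rangle|\le C_U\sup_U|\phi|$ for every complex neighbourhood $U$ of $K$. It extends to the functions holomorphic near $K$; see \cite[Section 9.1]{Ho}. Integrable functions, distributions and ultradistributions \cite{Ko} with support in $K$ are particular cases. The \emph{moments} $\mu_k(\zeta)=\langle f,(x\cdot\zeta)^k\rangle$ are homogeneous polynomials of degree $k$ on $\C^n$, and they vanish identically for all $k$ only if $f=0$. For $\xi\in\R^n\setminus\{0\}$, the Cauchy transform
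\[ F_\xi(t)=\Big\langle f,\frac1{t-x\cdot\xi}\Big\rangle \]
is holomorphic in $\C\setminus\overline{I_\xi}$ and equals $\sum_{k\ge0}\mu_k(\xi)t^{-k-1}$ for large $|t|$. The Radon transform $Rf(\xi,\cdot)$ is the image of $f$ under $x\mapsto x\cdot\xi$. If $\HH$ denotes the Hilbert transform, the boundary values of $F_\xi$ from above and from below are
\begin{equation}\label{EqPlemelj}
F_\xi^\pm=\pi\,\HH Rf(\xi,\cdot)\mp i\pi\,Rf(\xi,\cdot).
\end{equation}

\begin{defin}\label{DefMero}
Let $\eta\in\{1,-1\}$. We say that $\xi\ne0$ is a meromorphic direction of sign $\eta$ for $(f,K)$ if there is a function $M_\xi$, meromorphic in $\C$ and without poles in $I_\xi$, such that $F^+_\xi-\eta F^-_\xi=M_\xi$ on $I_\xi$. That is, the function equal to $F_\xi-M_\xi$ in the upper half-plane and to $\eta F_\xi$ in the lower half-plane continues holomorphically across $I_\xi$.
\end{defin}

By \eqref{EqPlemelj}, the sign $1$ means that $Rf(\xi,\cdot)$ is the restriction to $I_\xi$ of a meromorphic function, and the sign $-1$ means the same for $\HH Rf(\xi,\cdot)$. For distributions this is equality in the usual sense, because two holomorphic functions with the same distributional boundary value continue each other \cite[Theorem 3.1.12]{Ho}. The property is not altered if $\xi$ is multiplied by a non-zero real number.

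Whenever we deal with a set $\Omega$, it is bounded, measurable and of positive measure, $f=1_\Omega$, and $K$ is the convex hull of $\supp f$. We then write
\[ g_\xi=Rf(\xi,\cdot),\qquad w_\xi(t)=\sqrt{(t-a(\xi))(b(\xi)-t)},\quad t\in I_\xi. \]
The function $g_\xi$ is bounded and non-negative, and it equals $A_\Omega(\xi,\cdot)$ when $|\xi|=1$. Since $g_\xi$ and $\HH g_\xi$ belong to $L^2(\R)$, the absence of poles in $I_\xi$ is automatic in this case.

\begin{lema}\label{LemmaHilbert}
Let $\epsilon\in\{0,1\}$. A vector $\xi\neq0$ is a meromorphic direction of sign $(-1)^\epsilon$ for $1_\Omega$ if and only if $g_\xi=w_\xi^\epsilon\,\phi_\xi$ almost everywhere on $I_\xi$, for some function $\phi_\xi$ meromorphic in $\C$.
\end{lema}

\begin{proof}
Only $\epsilon=1$ requires a proof. We omit $\xi$. Let $\omega$ be the branch of $\sqrt{(t-a)(t-b)}$ in $\C\setminus[a,b]$ with boundary values $\pm iw$. If $F^++F^-=M$, then $(F-M/2)\omega$ has the boundary value $\pi gw$ on both sides of $I$. If $g=w\phi$, then $F+\pi\omega\phi$ has the boundary value $\pi\HH g$ on both sides of $I$. In each case the function in question is meromorphic in $\C\setminus\{a,b\}$. Since $g$ is bounded, $|F(t)|\le C(1+|\log|\Im t||)$. Hence that function, multiplied by a power of $(t-a)(t-b)$, is square integrable near $a$ and $b$, and these points are at most poles.
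\end{proof}

For an ellipsoid, $g_\xi$ is a constant multiple of $w_\xi^{n-1}$. So every direction is meromorphic of sign $(-1)^{n-1}$.

We recall the following facts, due to Bedford and Taylor \cite{BT} and to Hartogs; see \cite{Kl}. We admit the constant $-\infty$ as a plurisubharmonic function, and $v^*$ is the upper semicontinuous regularization of $v$.

\begin{theo}\label{TheoPsh}
Let $(v_j)_j$ be a sequence of plurisubharmonic functions on $\C^k$, locally uniformly bounded from above, and let $v=\limsup_j v_j$.
\begin{enumerate}
\item The function $v^*$ is plurisubharmonic, and $v=v^*$ outside a pluripolar set.
\item If $v^*(\zeta)<c$, there is a neighbourhood of $\zeta$ on which $v_j<c$ for all large $j$.
\end{enumerate}
\end{theo}

We also use that a countable union of pluripolar sets is pluripolar, and that a pluripolar set is a null set of $\C^k$ and meets $\R^k$ in a null set of $\R^k$.

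\begin{lema}\label{LemmaZero}
Let $\Psi_{D,N}$ be homogeneous polynomials on $W_\C$ of degree $k_{D,N}$, where $k_{D,N}\to\infty$ as $N\to\infty$, such that $|\Psi_{D,N}(\zeta)|\le C_D(C|\zeta|)^{k_{D,N}}$. Then the function
\[ u=\limsup_{D\to\infty}\,\limsup_{N\to\infty}|\Psi_{D,N}|^{1/k_{D,N}} \]
vanishes either identically or only on a pluripolar set.
\end{lema}

\begin{proof}
Let $v_D=\limsup_N k_{D,N}^{-1}\log|\Psi_{D,N}|$ and $v=\limsup_D v_D^*$. We have $v_D^*(\zeta)\le\log(C|\zeta|)$. By Theorem~\ref{TheoPsh}, $v^*$ is plurisubharmonic and $\log u\le v^*$, with equality outside a pluripolar set. Finally, either $v^*\equiv-\infty$ or $\{v^*=-\infty\}$ is pluripolar.
\end{proof}

For integers $D\ge1$ and $\ell\ge0$ we consider the Hankel determinant
\[ \Delta_{D,\ell}=\det(\mu_{\ell+i+j})_{0\le i,j<D}, \]
which is a homogeneous polynomial of degree $D(\ell+D-1)$.

\begin{lema}\label{LemmaHankel}
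Let $f=1_\Omega$ and let $V$ be a plane. For almost every $\zeta_0\in V_\C$ we have $\Delta_{D,0}(\zeta_0)\ne0$ for all $D$, and
\begin{equation}\label{EqHankel}
\limsup_{D\to\infty}\,\limsup_{\ell\to\infty}|\Delta_{D,\ell}(\zeta_0)|^{1/(D\ell)}>0.
\end{equation}
\end{lema}

\begin{proof}
Fix $\xi\in V\setminus\{0\}$, and $\rho>0$ such that $\int_{|t|\ge\rho}g_\xi>0$. For even $\ell$, $\Delta_{D,\ell}(\xi)$ is the determinant of the quadratic form $Q\mapsto\int t^\ell Q^2g_\xi\,dt$ on the real polynomials of degree less than $D$. This form is at least $c_D\rho^\ell\|Q\|^2$, where $c_D>0$ and $\|Q\|$ is the Euclidean norm of the coefficients. Hence $\Delta_{D,0}(\xi)>0$, and the left-hand side of \eqref{EqHankel} is at least $\rho$ at the point $\xi$. Lemma~\ref{LemmaZero} gives the rest.
\end{proof}

\section{A Jensen inequality for the endpoints}\label{SecJensen}

In this section $f$ is a hyperfunction with support in a convex body $K$. We fix $\zeta_0\in\C^n$ whose real and imaginary parts span a plane $V$, and a cone $E\subset V$ of meromorphic directions, whose signs may vary. We assume that one of the following conditions holds:
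\begin{enumerate}
\item[(A)] $\Delta_{D,0}(\zeta_0)\ne0$ for infinitely many $D$; or $\Delta_{D,0}(\zeta_0)\ne0$ for some $D$, and $M_\xi=0$ for all $\xi\in E$.
\item[(B)] Inequality \eqref{EqHankel} holds, and $a(\xi)b(\xi)=0$ for all $\xi\in E$.
\end{enumerate}
Case (B) will only be needed to exclude vertices in Section~\ref{SecSets}. We put
\[ \zeta(z)=\zeta_0+z^2\,\overline{\zeta_0},\qquad \xi(\theta)=e^{-i\theta}\zeta(e^{i\theta})\in V. \]
After multiplying $\zeta_0$ by a small positive number, we may suppose that $|x\cdot\zeta(z)|\le1/4$ for $x\in K$ and $|z|\le1$. Then $|\mu_k(\zeta(z))|\le C2^{-k}$ for $|z|\le1$, and the functions $F_{\xi(\theta)}$ are uniformly bounded on $|t|\ge1$. With $a=a(\xi(\theta))$ and $b=b(\xi(\theta))$, we define
\[
S_\theta=\begin{cases}[a,b]&\text{if }\xi(\theta)\notin E,\\ \{a,b\}&\text{if }\xi(\theta)\in E,\text{ in case (A)},\\ \{a+b\}&\text{if }\xi(\theta)\in E,\text{ in case (B)}.\end{cases}
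\]
In the last case $S_\theta$ consists of the non-zero endpoint.

\begin{prop}\label{PropJensen}
Every finite sum $\Phi(\theta,t)=\sum_{j>k\ge0}c_{jk}\,e^{ij\theta}t^k$, with $c_{jk}\in\C$, satisfies
\[ \int_0^{2\pi}\max_{t\in S_\theta}\Re\Phi(\theta,t)\,d\theta\ge0. \]
\end{prop}

\begin{proof}
We denote the integrand by $\varphi(\theta)$, and by $A$ an upper bound of $|\Phi|$ and $|\partial_t\Phi|$ for $|t|\le2$. We fix $\kappa>0$, $0<\delta\le\frac14\min_\theta(b-a)$ and $D\ge1$. Let $N$ be a large even integer, and let $\ell=0$ in case (A) and $\ell=N/2$ in case (B). The letter $C$ stands for constants that do not depend on $N$. For $\xi=\xi(\theta)$ and polynomials $Q,Q_1,Q_2$ of degree less than $D$, we set
\[ G_Q=\frac1{N!}\,\partial_t^N\big(t^\ell QF_\xi\big),\qquad
\beta_\theta(Q_1,Q_2)=\frac1{2\pi i}\int_{|t|=2}G_{Q_1}G_{Q_2}\,t^{2N+D}e^{\kappa N\Phi(\theta,t)}\,dt. \]
We write $\det\beta_\theta$ for the determinant of this bilinear form in the basis $1,t,\dots,t^{D-1}$.

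\medskip
\emph{\underline{First step}}. We show that
\begin{equation}\label{EqLower}
2\log|\Delta_{D,\ell}(\zeta_0)|\le\frac1{2\pi}\int_0^{2\pi}\log|\det\beta_\theta|\,d\theta.
\end{equation}
For $|z|\le1$, $|\tau|=2$ and $0\le i,j<D$, let $\widetilde\Phi(z,\tau)=\sum_{p>k}c_{pk}z^{p-k}\tau^k$ and
\begin{align*}
G_i(z,\tau)&=\sum_{k\ge0}\binom{N+k}{k}\mu_{\ell+i+k}(\zeta(z))\,\tau^{-N-k-1},\\
H_{ij}(z)&=\frac1{2\pi i}\int_{|\tau|=2}G_i(z,\tau)G_j(z,\tau)\,\tau^{2N+D}e^{\kappa N\widetilde\Phi(z,\tau)}\,d\tau.
\end{align*}
The matrix $H$ is holomorphic in the unit disc and continuous on its closure. For $N\ge\ell+D$, the derivative $\partial_t^N$ annihilates the polynomial part of $t^{\ell+i}F_\xi$. So, when $z=e^{i\theta}$, the homogeneity of the moments gives $G_i(z,zt)=z^{\ell+i-N-1}G_{t^i}(t)$. Since also $\widetilde\Phi(z,zt)=\Phi(\theta,t)$, we obtain
\[ H_{ij}(z)=z^{2\ell+i+j+D-1}\beta_\theta(t^i,t^j),\qquad\text{and hence}\qquad|\det H(e^{i\theta})|=|\det\beta_\theta|. \]
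On the other hand $\widetilde\Phi(0,\cdot)=0$, and therefore
\[ H_{ij}(0)=\sum_{k+l=D-1}\mu_{\ell+i+k}(\zeta_0)\binom{N+k}{k}\binom{N+l}{l}\mu_{\ell+l+j}(\zeta_0). \]
Thus $H(0)=XJX$, where $X$ is the Hankel matrix with determinant $\Delta_{D,\ell}(\zeta_0)$ and $J$ is antidiagonal with entries at least $1$. The subharmonicity of $\log|\det H|$ gives \eqref{EqLower}.

\medskip
\emph{\underline{Second step}}. Cauchy's inequalities on discs of radius $1$ give $|G_Q|\le C3^\ell$ on $|t|=2$. Hence
\begin{equation}\label{EqTrivial}
|\beta_\theta(Q_1,Q_2)|\le C\,(12e^{\kappa A})^N,
\end{equation}
where $C$ does not depend on $\theta$ if $Q_1$ and $Q_2$ are monomials. Now we fix $\theta$ and put
\[ T=(2/\delta)^2e^{\kappa(\varphi(\theta)+A\delta)}\ge12e^{-\kappa A}. \]
We claim that there is a monic polynomial $Q_0$, independent of $D$ and $N$, such that
\begin{equation}\label{EqGood}
|\beta_\theta(Q_1,Q_2)|\le C\,T^N\qquad\text{if $Q_0$ divides $Q_1$ and $Q_2$.}
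\end{equation}

If $\xi\notin E$, we take $Q_0=1$ and move the contour to the boundary of the $\delta$-neighbourhood of $[a,b]$. There $|t|\le1$, $|G_{Q_j}|\le C(2/\delta)^N$ and $\Re\Phi\le\varphi(\theta)+A\delta$, so \eqref{EqGood} holds.

Let $\xi\in E$ have sign $\eta$. We choose first $0<\rho\le\delta$ and then $R\ge1$ so that
\[ 8\rho\,e^{\kappa A}\le T,\qquad (2/\rho)(2/R)^{1/2}e^{\kappa A}\le T. \]
Let $Q_0$ be the monic polynomial of least degree such that $Q_0M_\xi$ has no poles in $|t|\le R+1$, and suppose that it divides $Q_1$ and $Q_2$. We replace the contour by the union of:
\begin{itemize}
\item the circles of radius $\delta$ about the points of $S_\theta$;
\item in case (B), the circle of radius $\rho$ about the endpoint $0$;
\item the two sides of the segment of $I_\xi$ that joins the two circles.
\end{itemize}
The function $Q_jF_\xi$ continues across $I_\xi$, from above as $Q_j(\eta F_\xi+M_\xi)$ and from below as $\eta Q_j(F_\xi-M_\xi)$. So, around a point of the contour at distance $r$ from $\{a,b\}$, the relevant branch is holomorphic and bounded by $C$ in the disc of radius $r/2$. These discs are contained in $|t|\le1$.

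On a circle of radius $\delta$ we have $|G_{Q_j}|\le C(2/\delta)^N$, and its contribution is at most $CT^N$, as before. On the circle $|t|=\rho$ of case (B) we have $|G_{Q_j}|\le C(2/\rho)^N(2\rho)^{N/2}$. Because of the factor $t^{2N}$, its contribution is at most $C(8\rho e^{\kappa A})^N\le CT^N$.

On the segment, the boundary values satisfy $|G^\pm_{Q_j}|\le C(2/\rho)^N$. Moreover, by Cauchy's inequalities on discs of radius $R$,
\[ |G^+_{Q_j}-\eta G^-_{Q_j}|=\frac1{N!}\big|\partial_t^N(t^\ell Q_jM_\xi)\big|\le C(R+1)^\ell R^{-N}\le C(2/R)^{N/2}. \]
Since $\eta^2=1$, the jump of the product is
\[ G_{Q_1}^+G_{Q_2}^+-G_{Q_1}^-G_{Q_2}^-=(G_{Q_1}^+-\eta G_{Q_1}^-)\,G_{Q_2}^++\eta\,G_{Q_1}^-\,(G_{Q_2}^+-\eta G_{Q_2}^-). \]
By the choice of $R$, the two sides of the segment together contribute at most $CT^N$. This proves \eqref{EqGood}.

\medskip
\emph{\underline{Third step}}. Let $d=\deg Q_0$ and $D>d$. The determinant of $\beta_\theta$ does not change if we pass to the basis $1,\dots,t^{d-1},Q_0,\dots,t^{D-d-1}Q_0$. In each term of its expansion at most $2d$ factors come from the first $d$ rows or columns. By \eqref{EqTrivial}, these factors are bounded by $C(Te^{2\kappa A})^N$, and the others satisfy \eqref{EqGood}. Consequently,
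\begin{equation}\label{EqvD}
v_D(\theta):=\limsup_{N\to\infty}\frac{\log|\det\beta_\theta|}{\kappa DN}\le\varphi(\theta)+A\delta+\frac2\kappa\log\frac2\delta+\frac{4dA}{D}.
\end{equation}
The functions $v_D$ are measurable and, by \eqref{EqTrivial}, $v_D\le A+\kappa^{-1}\log12$ for all $D$.

By (A) or (B), there are a constant $C_0$, independent of $\kappa$ and $\delta$, and a set $\mathcal D$ of integers such that
\[ \limsup_{N\to\infty}\frac{2}{DN}\log|\Delta_{D,\ell}(\zeta_0)|\ge-C_0,\qquad D\in\mathcal D. \]
The set $\mathcal D$ is infinite, except in the second alternative of (A), where $d=0$ for all $\theta$ and one value of $D$ suffices. From \eqref{EqLower}, \eqref{EqTrivial} and Fatou's lemma we get $\frac1{2\pi}\int v_D\,d\theta\ge-C_0/\kappa$ for $D\in\mathcal D$. We let $D\to\infty$ in $\mathcal D$ and apply Fatou's lemma again. Since $d$ does not depend on $D$, \eqref{EqvD} yields
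\[ -\frac{C_0}\kappa\le\frac1{2\pi}\int_0^{2\pi}\varphi\,d\theta+A\delta+\frac2\kappa\log\frac2\delta. \]
It remains to let first $\kappa\to\infty$ and then $\delta\to0$.
\end{proof}

We now turn this inequality into algebraic information on $a$ and $b$.

\begin{prop}\label{PropPlane}
Suppose that $E$ has positive measure in $V$.
\begin{enumerate}
\item In case {\rm(A)}, either $a+b$ and $ab$ coincide almost everywhere on $E$ with a linear form and a quadratic form on $V$, respectively, or there is a linear form $m$ on $V$ such that $m(\xi)\in\{a(\xi),b(\xi)\}$ for almost every $\xi\in E$.
\item In case {\rm(B)}, $a+b$ coincides almost everywhere on $E$ with a linear form on $V$.
\end{enumerate}
\end{prop}

\begin{proof}
On the real continuous functions $\psi$ on $(\R/2\pi\mathbb Z)\times[-1,1]$ we consider the sublinear functional
\[ P(\psi)=\frac1{2\pi}\int_0^{2\pi}\max_{t\in S_\theta}\psi(\theta,t)\,d\theta. \]
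By Proposition~\ref{PropJensen}, it is non-negative on the subspace formed by the functions $\Re\Phi$. The Hahn--Banach theorem gives a linear functional $\Lambda\le P$ that vanishes on this subspace. Since $|\Lambda(\psi)|\le P(|\psi|)$, there are real functions $m_k$, with $|m_k|\le1$, such that
\[ \Lambda\big(\chi(\theta)t^k\big)=\frac1{2\pi}\int_0^{2\pi}\chi\,m_k\,d\theta \]
for every continuous $\chi$. The inequality $\Lambda\le P$, applied to $\pm\chi$, gives $m_0=1$. As $\Lambda$ annihilates $t^k\cos j\theta$ and $t^k\sin j\theta$ for $j>k$, the function $m_k$ is a trigonometric polynomial of degree at most $k$.

In case (A), the function $\psi=\chi(\theta)t^k(t-a)(t-b)$ vanishes on $S_\theta$ when $\xi(\theta)\in E$. So $|\Lambda(\psi)|\le C\int_{\xi(\theta)\notin E}|\chi|\,d\theta$ for all $\chi$, and therefore
\begin{equation}\label{EqRecurrence}
m_{k+2}-(a+b)\,m_{k+1}+ab\,m_k=0\quad\text{almost everywhere on }E,\qquad k\ge0.
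\end{equation}
In case (B), the function $\chi(\theta)(t-a-b)$ gives in the same way $m_1=a+b$ almost everywhere on $E$.

Since $E=-E$, $a+b$ is odd and $ab$ is even, these relations are preserved if we replace $m_k(\theta)$ by $\frac12\big(m_k(\theta)+(-1)^km_k(\theta+\pi)\big)$. After this replacement, $m_k$ is the restriction to the curve $\xi(\theta)$ of a real homogeneous polynomial of degree $k$ on $V$, which we also call $m_k$. This proves (2).

We continue with case (A). If $m_2=m_1^2$ identically, then \eqref{EqRecurrence} for $k=0$ reads $(m_1-a)(m_1-b)=0$, which is the second alternative. Otherwise, the equations for $k=0,1$ show that $a+b$ and $ab$ coincide almost everywhere on $E$ with the homogeneous rational functions
\[ s=\frac{m_3-m_1m_2}{m_2-m_1^2},\qquad p=\frac{m_1m_3-m_2^2}{m_2-m_1^2}, \]
of degrees $1$ and $2$. As $E$ has positive measure, $m_{k+2}-sm_{k+1}+pm_k=0$ identically for all $k$. By the maximum principle, $|m_k(\zeta(z))|\le1$ for $|z|\le1$. Hence, at every such point $\zeta(z)$ where $m_2\ne m_1^2$,
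\[ \sum_{k\ge0}m_k\,t^{-k-1}=\frac{t+m_1-s}{t^2-st+p},\qquad|t|>1. \]
This fraction is irreducible, because the denominator takes the value $m_1^2-m_2$ at the zero of the numerator. Both zeros of the denominator then lie in the closed unit disc, so that $|s(\zeta(z))|\le2$ and $|p(\zeta(z))|\le1$.

Every complex line through the origin of $V_\C$ contains a point $\zeta(z)$ with $|z|\le1$, or the conjugate of such a point. Since $s$ and $p$ have real coefficients, they have no poles in $V_\C\setminus\{0\}$. Thus they are polynomials.
\end{proof}

\section{Radon transforms of hyperfunctions}\label{SecHyper}

When almost all directions are meromorphic, Proposition~\ref{PropPlane} determines $K$ without any positivity assumption on $f$.

\begin{theo}\label{TheoHyper}
Let $f\ne0$ be a hyperfunction with support in a convex body $K$. If almost every $\xi\in S^{n-1}$ is a meromorphic direction for $(f,K)$, of either sign, then $K$ is an ellipsoid.
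\end{theo}

\begin{proof}
Let $E$ be a cone of full measure formed by meromorphic directions. For almost every $\zeta_0\in\C^n$, the vectors $\Re\zeta_0$ and $\Im\zeta_0$ span a plane $V$ in which $E\cap V$ has full measure. We check that condition (A) also holds for almost every $\zeta_0$.

This is clear if infinitely many of the polynomials $\Delta_{D,0}$ are not identically zero. Otherwise, every $F_\xi$ is a rational function, by Kronecker's theorem: a series whose Hankel determinants vanish from some order on is rational \cite[Chapter I]{Sa}. For $\xi\in E$, the function $F_\xi$ has no pole in $I_\xi$, so we can take $\eta=1$ and $M_\xi=0$. Moreover, if $j$ is the first index with $\mu_j\not\equiv0$, then $\Delta_{j+1,0}=\pm\mu_j^{j+1}\not\equiv0$.

We apply Proposition~\ref{PropPlane}\,(1) to $E\cap V$. In the second alternative, continuity gives $m(\xi)\in\{a(\xi),b(\xi)\}$ for all $\xi\in V$. Since $a<b$ on the connected set $V\setminus\{0\}$, we would have $m=a$ or $m=b$ on the whole of $V$. This is impossible, because $m$ is odd and $a(-\xi)=-b(\xi)$. Hence $s=a+b$ is linear and $p=ab$ is quadratic on $V$. It follows that
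\[ s(\xi+\xi')=s(\xi)+s(\xi'),\qquad p(\xi+\xi')+p(\xi-\xi')=2p(\xi)+2p(\xi') \]
for almost all pairs $\xi,\xi'\in\R^n$, and then for all of them by continuity. So $s$ is a linear form and $p$ is a quadratic form on $\R^n$. The form $q=s^2/4-p=(b-a)^2/4$ is positive definite, and the support function $b=s/2+\sqrt q$ of $K$ is that of an ellipsoid.
\end{proof}

The particular case $M_\xi=0$ is the following statement. For distributions it is Boman's theorem \cite{B1,B2}; compare also \cite{Ha}.

\begin{cor}
Let $f\ne0$ be a hyperfunction with support in a convex body $K$. If $Rf(\xi,\cdot)$ is supported in $\{a(\xi),b(\xi)\}$ for almost every $\xi$, then $K$ is an ellipsoid.
\end{cor}

\begin{exam}{\rm
In Theorem~\ref{TheoHyper} one cannot conclude that $M_\xi$ is a polynomial. In $\R^3$, for $|\xi|=1$ and $|t|<1$, the Radon transforms of $e^{|x|^2}1_B$ and $(4-|x|^2)^{-2}1_B$ are, respectively,
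\[ \pi\big(e-e^{t^2}\big)\qquad\text{and}\qquad\pi\Big(\frac13-\frac1{4-t^2}\Big). \]
}\end{exam}

\section{Sets with meromorphic section functions}\label{SecSets}

From now on $f=1_\Omega$. We fix $\epsilon\in\{0,1\}$ and a cone $E\subset\R^n$ of positive measure, formed by meromorphic directions of sign $(-1)^\epsilon$. We first find an ellipsoid that contains $\Omega$ and touches it in many directions, and then we show that the two sets coincide.

\subsection{The circumscribed ellipsoid}

\begin{lema}\label{LemmaInclusion}
Let $c$ be a linear form and $q$ a quadratic form on a subspace $W\subset\R^n$. Suppose that $a+b=2c$ and $(b-a)^2=4q$ on a set $E_1\subset E\cap W$ of positive measure in $W$. Then, for every $\xi\in W\setminus\{0\}$, we have $q(\xi)>0$ and $b(\xi)\le c(\xi)+\sqrt{q(\xi)}$.
\end{lema}

\begin{proof}
For even $N$, let $\pm x_1,\dots,\pm x_{N/2}\in\,]-1,1[$ be the zeros of the orthogonal polynomial of degree $N$ for the weight $(1-t^2)^{\epsilon/2}$. We define
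\[ L_N(\xi,t)=\prod_{j=1}^{N/2}\big((t-c(\xi))^2-q(\xi)x_j^2\big),\qquad
\Psi_{D,N}(\xi)=\det\Big(\int t^{i+j}L_N(\xi,t)\,g_\xi(t)\,dt\Big)_{0\le i,j<D}. \]
The entries are equal to $\int_\Omega(x\cdot\xi)^{i+j}L_N(\xi,x\cdot\xi)\,dx$. So $\Psi_{D,N}$ is a homogeneous polynomial of degree $D(N+D-1)$, and it satisfies the bound of Lemma~\ref{LemmaZero}. Let $u$ be the function defined in that lemma.

Take $\xi\in E_1$ and write $g_\xi=w_\xi^\epsilon\phi_\xi$, as in Lemma~\ref{LemmaHilbert}. The polynomial $L_N(\xi,\cdot)$ is orthogonal on $I_\xi$, for the weight $w_\xi^\epsilon$, to all polynomials of lower degree. Given a large $R$, let $Q_0$ be a monic polynomial, of degree $d$, such that $Q_0\phi_\xi$ has no poles in $|t|\le R$. Subtracting from $t^kQ_0\phi_\xi$ its Taylor polynomial of degree $N-1$, we get, for each fixed $k$,
\[ \int t^kQ_0\,L_N\,g_\xi\,dt=O\big((C_\xi/R)^N\big),\qquad N\to\infty, \]
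where $C_\xi$ does not depend on $R$. After row operations, $D-d$ rows of the matrix satisfy this bound and the others are $O(C_\xi^N)$. Hence $u(\xi)\le C_\xi/R$ for all large $R$. Thus $u$ vanishes on $E_1$ and, by Lemma~\ref{LemmaZero}, identically.

Now let $\xi\in W\setminus\{0\}$ be arbitrary. The number $\Psi_{D,N}(\xi)$ is the determinant of the form $Q\mapsto\int Q^2L_Ng_\xi\,dt$. If $q(\xi)\le0$, then $L_N\ge(t-c)^N$, and we obtain $u(\xi)>0$ as in the proof of Lemma~\ref{LemmaHankel}. So $q(\xi)=r^2$ with $r>0$.

Suppose that $b(\xi)>c(\xi)+r$, and choose $\rho>1$ with $\int_{|t-c|\ge\rho r}g_\xi>0$. Put $\lambda_N=L_N(\xi,c+r)$. The Legendre polynomials and the Chebyshev polynomials of the second kind attain their maximum modulus on $[-1,1]$ at $1$ \cite{Sz}. Therefore $|L_N|\le\lambda_N$ for $|t-c|\le r$. Since $L_N$ is monic, Chebyshev's lower bound gives $\lambda_N\ge(r/2)^N$. Besides, the product formula shows that $L_N\ge\lambda_N|(t-c)/r|^N$ for $|t-c|\ge r$. Hence, for real $Q$ of degree less than $D$,
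\[ \int Q^2L_N\,g_\xi\,dt\ge\lambda_N\,(c_D\rho^N-C_D)\,\|Q\|^2, \]
with $c_D>0$. This gives $u(\xi)\ge r/2$, a contradiction.
\end{proof}

\begin{lema}\label{LemmaPlanes}
On every plane $V$ there are a linear form and a quadratic form that coincide almost everywhere on $E\cap V$ with $a+b$ and $ab$, respectively.
\end{lema}

\begin{proof}
We may assume that $E\cap V$ has positive measure in $V$. By Lemma~\ref{LemmaHankel}, Proposition~\ref{PropPlane}\,(1) applies, and we only have to exclude its second alternative. If it holds, we can translate $\Omega$ so that $m=0$. Then $ab=0$ on a cone $E_1$ of full measure in $E\cap V$. By Lemma~\ref{LemmaHankel}, applied to the translated set, condition (B) holds for $E_1$ and a suitable $\zeta_0$. Proposition~\ref{PropPlane}\,(2) gives a linear form $c$ with $a+b=2c$, and hence $(b-a)^2=4c^2$, almost everywhere on $E_1$. But $q=c^2$ has a zero in $V\setminus\{0\}$, which contradicts Lemma~\ref{LemmaInclusion}.
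\end{proof}

\begin{prop}\label{PropEllipsoid}
There is an ellipsoid $\mathcal E\supset K$ such that $\mathcal E$ and $K$ have the same interval $I_\xi$ for all $\xi$ in a subset of $E$ of positive measure.
\end{prop}

\begin{proof}
Let $s=a+b$ and $p=ab$. By Lemma~\ref{LemmaPlanes} and homogeneity, on each affine line that does not contain the origin, $s$ and $p$ coincide at almost all points of $E$ with polynomials of degree at most $2$.

By the Lebesgue density theorem, there is a cube $Y$ with sides parallel to the axes such that $\vol(Y\setminus E)<4^{-n}\vol(Y)$. We choose $y^0,y^1,y^2,y^3$ independently and uniformly in $Y$, and form the grid
\[ \big\{(y_1^{j_1},\dots,y_n^{j_n}):\ 0\le j_1,\dots,j_n\le3\big\}. \]
Each of its $4^n$ points is uniformly distributed in $Y$, so the grid is contained in $E$ with positive probability. On this event, by Fubini's theorem, the third divided differences of $s$ and $p$ along all the grid lines parallel to the axes vanish almost surely. Let $\widetilde s$ and $\widetilde p$ be the polynomials, of degree at most $2$ in each variable, that interpolate $s$ and $p$ on the smaller grid formed with $y^1,y^2,y^3$. Interpolating in one variable at a time, we find $s(y^0)=\widetilde s(y^0)$ and $p(y^0)=\widetilde p(y^0)$. By Fubini's theorem again, we can fix $y^1,y^2,y^3$ so that $s=\widetilde s$ and $p=\widetilde p$ on a set $E_1\subset E$ of positive measure.

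For a set of unit vectors $\xi$ of positive measure, the ray through $\xi$ meets $E_1$ in infinitely many points. At these $\xi$, the homogeneous components of $\widetilde s$ of degree different from $1$ vanish, and so do those of $\widetilde p$ of degree different from $2$. Therefore $\widetilde s$ is a linear form and $\widetilde p$ is a quadratic form. We apply Lemma~\ref{LemmaInclusion} with $W=\R^n$, $c=\widetilde s/2$ and $q=c^2-\widetilde p$. It shows that $q$ is positive definite, and that the ellipsoid with support function $c+\sqrt q$ has the required properties.
\end{proof}

\subsection{The characterization of ellipsoids}

\begin{lema}\label{LemmaBall}
Suppose that $K\subset B$, and that $I_\xi=\,]-1,1[$ for all $\xi$ in a set $E_1\subset E\cap S^{n-1}$ of positive measure in the sphere. Then $\Omega=B$ up to a null set, and $\epsilon\equiv n-1\pmod2$.
\end{lema}

\begin{proof}
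We choose $m\in\{1,2\}$ with $n+m-3\equiv\epsilon\pmod 2$, and put $\nu=(n+m-2)/2$. For $\xi\in E_1$, Lemma~\ref{LemmaHilbert} gives $g_\xi=(1-t^2)^{\nu-1/2}h_\xi$ with $h_\xi$ meromorphic. Since $g_\xi\le A_B(\xi,\cdot)=C(1-t^2)^{(n-1)/2}$ and $2\nu-1\le n-1$, the function $h_\xi$ is bounded on $]-1,1[$. So it is holomorphic near $[-1,1]$.

Let $U$ be the Poisson integral, in the unit ball of $\R^n\times\R^m$, of the bounded function $f(x)|y|^{2-m}$ on the unit sphere. The projection $(x,y)\mapsto x$ carries the surface measure to a multiple of $(1-|x|^2)^{(m-2)/2}dx$. Hence, for $|x|<1$ and some $C>0$,
\[ U_0(x):=U(x,0)=C\int_B\frac{1-|x|^2}{(1-2x\cdot x'+|x|^2)^{\nu+1}}\,f(x')\,dx'=\sum_{N\ge0}\Psi_N(x), \]
where $\Psi_N$ is a homogeneous polynomial of degree $N$. By the generating function of the Gegenbauer polynomials \cite{Sz},
\[ \Psi_N(\xi)=C\,\frac{N+\nu}{\nu}\int_{-1}^1C_N^\nu(t)\,g_\xi(t)\,dt,\qquad|\xi|=1. \]
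The polynomials $C_N^\nu$ are orthogonal for the weight $(1-t^2)^{\nu-1/2}$, and their maximum on $[-1,1]$ grows like a power of $N$. For $\xi\in E_1$, the function $h_\xi$ can be approximated on $[-1,1]$ by polynomials at a geometric rate. Therefore $v:=\limsup_N N^{-1}\log|\Psi_N|$ is negative on $E_1$.

The functions $N^{-1}\log|\Psi_N|$ are locally uniformly bounded from above in $\C^n$, since $U_0$ is analytic at the origin. The set $\{v\ne v^*\}$ is pluripolar and invariant under dilations, so it meets $S^{n-1}$ in a null set. Thus $v^*(\xi_0)<0$ for some $\xi_0\in E_1$. By Theorem~\ref{TheoPsh}\,(2), the series $\sum\Psi_N$ converges uniformly in a complex neighbourhood of $\xi_0$, and it continues $U_0$ holomorphically there. By Cauchy's inequalities, the series
\[ \widetilde U(x,\sigma)=\sum_{k\ge0}\frac{\Gamma(m/2)}{4^kk!\,\Gamma(k+m/2)}\,(-\Delta)^kU_0(x)\,\sigma^k, \]
where $\Delta$ is the Laplacian, defines an analytic function near $(\xi_0,0)$.

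Since $U$ is harmonic and radial in $y$, its Taylor series in $y$ at a point $(x,0)$ is $\widetilde U(x,|y|^2)$. Hence $U(x,y)=\widetilde U(x,|y|^2)$ at all points of the open ball which are close to $(\xi_0,0)$. Taking radial limits, we obtain
\[ f(x)\,(1-|x|^2)^{(2-m)/2}=\widetilde U(x,1-|x|^2) \]
for almost every $x\in B$ near $\xi_0$. So $f$ is almost everywhere equal to a continuous function on the intersection of the interior of $B$ with a small ball about $\xi_0$. As $f$ only takes the values $0$ and $1$, it is constant there. The constant is $1$, because $b(\xi_0)=1$ and $K\subset B$ imply $\xi_0\in\supp f$.

It follows that $(1-|x|^2)^{(2-m)/2}$ extends analytically across $\partial B$, that is, $m=2$. Moreover, $g_{\xi_0}(t)=A_B(\xi_0,t)$ for $t$ close to $1$. Both functions are analytic on $]-1,1[$, so they coincide, and integration in $t$ gives $\vol(\Omega)=\vol(B)$.
\end{proof}

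We can now prove our main result.

\begin{theo}\label{TheoMain}
Let $n\ge2$ and let $\Omega\subset\R^n$ be a bounded measurable set of positive measure.
\begin{enumerate}
\item The function $A_\Omega(\xi,\cdot)$ coincides almost everywhere on $I_\xi$ with a function meromorphic in $\C$, for every $\xi$ in a subset of $S^{n-1}$ of positive measure, if and only if $n$ is odd and $\Omega$ is an ellipsoid up to a null set.
\item The function $\HH A_\Omega(\xi,\cdot)$ has this property if and only if $n$ is even and $\Omega$ is an ellipsoid up to a null set.
\end{enumerate}
\end{theo}

\begin{proof}
The sufficiency was observed after Lemma~\ref{LemmaHilbert}. Conversely, the hypothesis provides a cone $E$ as at the beginning of this section, with $\epsilon=0$ in (1) and $\epsilon=1$ in (2). Let $\mathcal E$ be the ellipsoid of Proposition~\ref{PropEllipsoid}. Under an affine bijection $x\mapsto Tx+x_0$, the function $g_\xi(t)$ is replaced by $|\det T|\,g_{T^{\top}\xi}(t-x_0\cdot\xi)$. So the hypothesis is affine invariant, and we may assume that $\mathcal E=B$. Lemma~\ref{LemmaBall} then gives both the shape of $\Omega$ and the parity of $n$.
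\end{proof}

By Lemma~\ref{LemmaHilbert}, the hypothesis in (2) means that $A_\Omega(\xi,\cdot)/w_\xi$ is meromorphic. For polynomials, this is the other condition considered in \cite{AKRY}.

Finally, let $K$ be a convex body with real analytic boundary of positive Gaussian curvature. Then $A_K(\xi,\cdot)$ is analytic on $I_\xi$. By the analytic Morse lemma, for small $s>0$ there is a convergent expansion
\begin{equation}\label{EqMorse}
A_K(\xi,b(\xi)-s)=s^{(n-1)/2}\sum_{k\ge0}\psi_k(\xi)s^k,
\end{equation}
where the $\psi_k$ are continuous and $\psi_0>0$. The contribution of the boundary point with outer normal $\xi$ to the asymptotic expansion of $\int_Ke^{-i\tau x\cdot\xi}dx$, as $\tau\to+\infty$, is the \emph{stationary phase series}
\begin{equation}\label{EqSeries}
e^{-i\tau b(\xi)}\sum_{k\ge0}\Gamma\Big(k+\frac{n+1}2\Big)\psi_k(\xi)\,(-i\tau)^{-k-(n+1)/2}.
\end{equation}
The case of terminating series is studied in \cite{Ag1,Ag3}. Theorem~\ref{TheoMain} allows us to treat the convergent ones.

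\begin{cor}
If $K$ is not an ellipsoid of odd dimension, then $\limsup_k|\psi_k(\xi)|^{1/k}>0$ for almost every $\xi\in S^{n-1}$. In particular, for almost every $\xi$ the series \eqref{EqSeries} diverges for all $\tau$.
\end{cor}

\begin{proof}
Otherwise, the power series in \eqref{EqMorse} is entire for a set of directions of positive measure. For these directions, \eqref{EqMorse} holds on the whole of $I_\xi$, by analyticity. The exact order of vanishing of $A_K(\xi,\cdot)$ at $a(\xi)$ is $(n-1)/2$, so this number is an integer. Then $A_K(\xi,\cdot)$ is entire, and Theorem~\ref{TheoMain}\,(1) applies.
\end{proof}

\begin{exam}{\rm
(a) In Theorem~\ref{TheoMain} we cannot replace the set of positive measure by a hypersurface of directions. For even $n$, let $\Omega$ be the product of a ball of dimension $n-1$ and an interval. Its section function is a polynomial on $I_\xi$ for all $\xi$ with $\xi_n=0$.

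(b) Continuation to a neighbourhood of $\overline{I_\xi}$ is not enough either. By \eqref{EqMorse}, in odd dimension every convex body with real analytic boundary of positive curvature has this property in all directions.
}\end{exam}

\end{document}
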